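# A short proof of Chen's large deviation theorem for local times of additive stable processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen (2007) found the exact logarithmic upper tail of the local time of an additive stable process, both at the origin and for the spatial supremum. We give a short proof of both results for the full range of parameters, and deduce his laws of the iterated logarithm. The main step linearizes an $L^p$ norm over successive time blocks. Each linear functional is determined by the past, so independence of increments gives the sharp constant. No compactification, spatial discretization, combinatorial counting or large deviation principle is needed.

## 1. Introduction

Let $X,X_1,\dots,X_p$ be independent, identically distributed symmetric stable processes in $\mathbb R^d$, of index $\alpha\in(0,2]$ and started at $0$. Thus $\mathbb Ee^{i\lambda\cdot X(t)}=e^{-t\psi(\lambda)}$, where $\psi$ is continuous, even, homogeneous of degree $\alpha$, and comparable to $|\lambda|^\alpha$. Throughout, $p\ge1$ is an integer and $d<\alpha p$.

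Let $\eta_t(x)$ be the density of the occupation measure of $X_1(s_1)+\dots+X_p(s_p)$, $s\in[0,t]^p$. As in [3], we take the version that is jointly continuous in $(t,x)$, constructed in [7]. Put $M_t=\sup_x\eta_t(x)$ and $Q=1/(1+\psi)$, and define

$$
H_g(\lambda)=\int(\sqrt Q\,g)(\lambda+\gamma)\,(\sqrt Q\,g)(\gamma)\,d\gamma,
\qquad
\rho=\sup_{g\ge0,\ \|g\|_2=1}\|H_g\|_p^p .
$$

Since $|H_g|\le H_{|g|}$, this is the constant (1.4) of [3]. We abbreviate

$$
b=\frac d\alpha,\qquad \beta=1-\frac d{\alpha p},\qquad c=(2\pi)^{-d}\beta^{-\beta p}\rho .
$$

**Theorem 1** (Chen [3, Theorems 1.1 and 1.2]). *For both $Y=\eta_1(0)$ and $Y=M_1$,*

$$
\lim_{u\to\infty}u^{-\alpha/d}\log\mathbb P(Y\ge u)
=-b\,c^{-1/b}
=-(2\pi)^\alpha\,\frac d\alpha\Big(1-\frac d{\alpha p}\Big)^{(\alpha p-d)/d}\rho^{-\alpha/d}.
$$

**Corollary 2** (Chen [3, Theorem 1.3]). *Let $h(t)=t^{\beta p}(\log\log t)^b$. For each $x\in\mathbb R^d$, almost surely,*

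$$
\limsup_{t\to\infty}\frac{\eta_t(x)}{h(t)}=\limsup_{t\to\infty}\frac{M_t}{h(t)}=b^{-b}c .
$$

### Previous work

The case $p=1$ is classical [6, 10]. For $p=2$, $\eta_1(0)$ has the law of an intersection local time, whose tail was found by Chen and Rosen [5]. For general $p$, tail estimates without the exact constant appear in [7].

The only proof of the full theorem that I know is Chen's; see [1, 4] for related developments. Its difficult part is the upper bound, which occupies Sections 4–6 and Lemma A.1 of [3]. Chen folds the process onto a torus and analyzes a sum over permutations by counting empirical measures. He applies Sanov's theorem and Varadhan's lemma, folds again in frequency space, and applies the large deviation principle for Markov chains. He then compares the variational constants on large tori with $\rho$. The supremum requires an additional chaining argument.

The difficulty is the lack of compactness caused by translation invariance. For intersection local times, this is commonly handled by folding (see the survey [8]) or by the Mukherjee–Varadhan compactification [11], recently applied to Brownian intersections by Park [12].

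### What is new

The statements are Chen's. The proof of the upper bound is new, and has two steps.

1. **Low frequencies.** Hölder's inequality bounds this part of the local time, uniformly in $x$, by a product of $p$ independent $L^p$ norms. Taylor's formula and a one-step recursion give their sharp exponential moment bound (Proposition 4). This replaces the counting, both foldings, the large deviation principles and the limit of variational problems.
2. **High frequencies.** One crude moment estimate controls the supremum over all of $\mathbb R^d$ (Lemma 5). This replaces the chaining, so both parts of Theorem 1 are proved together.

Several ideas are borrowed. Linearizing a smooth norm along an adapted sequence is classical in approachability and in martingale inequalities [2, 13, 14]. The moment formula, its crude bound by Jensen's inequality, the use of a frequency cutoff and the lower bound follow Chen [3]. Lemma 5 begins with a form of Nikolskii's inequality, and Lemma 7 is a version of [9, Lemma 2.3]. All these ingredients are proved below from textbook facts.

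**Notation.** $B_r$ is the closed ball of radius $r$ about $0$, and $1/p+1/q=1$. We write $\|\cdot\|_r$ for Lebesgue norms and $[Z]_s=(\mathbb E|Z|^s)^{1/s}$ for moments. Constants $C$ may change from line to line. Stable scaling gives

$$
(\eta_t(0),M_t)\overset d=t^{\beta p}\,(\eta_1(0),M_1). \tag{1}
$$

## 2. Fourier moments

Let

$$
L_t(\lambda)=\int_0^te^{i\lambda\cdot X(s)}\,ds,\qquad
m_{n,t}(\lambda_1,\dots,\lambda_n)=\mathbb E\prod_{k=1}^nL_t(\lambda_k).
$$

For a permutation $\sigma$ of $\{1,\dots,n\}$, put $\gamma_k^\sigma=\lambda_{\sigma(1)}+\dots+\lambda_{\sigma(k)}$. Arrange the $n$ integration times in decreasing order and use independence of increments. This gives

$$
m_{n,t}=\sum_\sigma\int_{u_k\ge0,\ u_1+\dots+u_n\le t}\exp\Big(-\sum_{k=1}^nu_k\psi(\gamma_k^\sigma)\Big)\,du .
$$

So $m_{n,t}$ is nonnegative and nondecreasing in $t$, and therefore

$$
0\le m_{n,t}\le e^tS_n,\qquad
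S_n:=\int_0^\infty e^{-s}m_{n,s}\,ds=\sum_\sigma\prod_{k=1}^nQ(\gamma_k^\sigma). \tag{2}
$$

Let $f\ge0$ be even with $\|f\|_q\le1$. Taking the partial sums as new variables, with $\gamma_0=0$, we get

$$
\int f^{\otimes n}S_n=n!\,I_n(f),\qquad
I_n(f):=\int\prod_{k=1}^nf(\gamma_k-\gamma_{k-1})Q(\gamma_k)\,d\gamma_1\cdots d\gamma_n . \tag{3}
$$

Since $d<\alpha p$, we have $Q\in L^p$. By the inequalities of Young and Hölder,

$$
\|H_g\|_p\le\|\sqrt Q\,g\|_{2p/(p+1)}^2\le\|Q\|_p\|g\|_2^2 .
$$

Hence $0<\rho<\infty$. If $p=1$, taking $g$ proportional to $\sqrt Q$ shows that $\rho=\|Q\|_1$.

Let $K_f$ be the operator with the symmetric nonnegative kernel $\sqrt{Q(\gamma)}\,f(\gamma-\gamma')\sqrt{Q(\gamma')}$. For $g\ge0$, Hölder's inequality gives

$$
\langle g,K_fg\rangle=\int fH_g\le\rho^{1/p}\|g\|_2^2 . \tag{4}
$$

Thus $K_f$ is self-adjoint on $L^2$, with norm at most $\rho^{1/p}$.

## 3. Low frequencies

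In this section $p\ge2$. Fix $R\ge1$ and $0<\theta<\rho^{-1/p}$; constants may depend on both. Write $\|\cdot\|$ for the norm of $L^p(B_R)$.

Call $f$ *Hermitian* if $f(-\lambda)=\overline{f(\lambda)}$. Let $\mathcal U$ be the set of Hermitian $f$ that vanish outside $B_R$ and satisfy $\|f\|_q\le1$. Since $L_t$ is Hermitian, $\int fL_t$ is real for $f\in\mathcal U$.

**Lemma 3.** *As $t\to\infty$,*

$$
\Phi(t):=\sup_{f\in\mathcal U}\mathbb E\exp\Big(\theta\int fL_t\Big)=o(e^t).
$$

*Proof.* We first show that, uniformly in $f\in\mathcal U$ and $n\ge1$,

$$
I_n(|f|)\le Cn^d\rho^{n/p}. \tag{5}
$$

For $n<p$, use $I_n(|f|)\le\|f\|_1^n\le|B_R|^{n/p}$. For $n\ge p$, note that the integrand in (3) vanishes unless every $\gamma_k$ lies in $B_{nR}$. Use $Q\le1$ and integrate out $\gamma_1,\dots,\gamma_{p-1}$. This produces the convolution power $|f|^{*p}(\gamma_p)$, which is at most $\|f\|_q^p\le1$ by Young's inequality, because $p/q=p-1$. Hence

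$$
I_n(|f|)\le\big\langle \mathbf 1_{B_{nR}},K_{|f|}^{\,n-p}\mathbf 1_{B_{nR}}\big\rangle\le|B_{nR}|\,\rho^{(n-p)/p},
$$

which proves (5).

By (2) and (3), the bounded variable $W=\int fL_t$ satisfies $|\mathbb EW^n|\le e^tn!\,I_n(|f|)$. Choose $\theta'\in(\theta,\rho^{-1/p})$. Summing the exponential series with (5) gives $\mathbb Ee^{\theta'W}\le Ce^t$. By Jensen's inequality, $\Phi(t)\le(Ce^t)^{\theta/\theta'}$. ∎

The key step is to move the supremum over $f$ inside the expectation.

**Proposition 4.** *There is a constant $C$ such that $\mathbb Ee^{\theta\|L_t\|}\le Ce^t$ for all $t\ge0$.*

*Proof.* For $z,w\in\mathbb C$, the second derivative of $s\mapsto|z+sw|^p$ is at most $p(p-1)|z+sw|^{p-2}|w|^2$. Let $u,v\in L^p(B_R)$ be Hermitian, with $u\ne0$. Taylor's formula and Hölder's inequality give

$$
\|u+v\|^p\le\|u\|^p+p\int_{B_R}|u|^{p-2}\bar u\,v+\frac{p(p-1)}2(\|u\|+\|v\|)^{p-2}\|v\|^2,
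$$

where the integral is real. Put $f_u=\|u\|^{1-p}|u|^{p-2}\bar u\,\mathbf 1_{B_R}$, which belongs to $\mathcal U$. By concavity of $s\mapsto s^{1/p}$,

$$
\|u+v\|\le\|u\|+\int f_uv+\frac{p-1}2\cdot\frac{(\|u\|+\|v\|)^{p-2}\|v\|^2}{\|u\|^{p-1}}. \tag{6}
$$

By Lemma 3, fix $T>0$ with $e^\theta\Phi(T)\le e^T$. Put $D=T|B_R|^{1/p}$. Then fix $N>0$ so large that the last term of (6) is at most $1$ whenever $\|u\|\ge N$ and $\|v\|\le D$.

Take $u=L_{kT}$ and $v=L_{(k+1)T}-L_{kT}$. Then $\|v\|\le D$, and

$$
v(\lambda)=e^{i\lambda\cdot X(kT)}L_T'(\lambda),
$$

where $L_T'$ is a copy of $L_T$ independent of $\mathcal F_k=\sigma(X(s):s\le kT)$. On $\{\|u\|\ge N\}$, the function $f_u(\lambda)e^{i\lambda\cdot X(kT)}$ is $\mathcal F_k$-measurable and belongs to $\mathcal U$. So on this event (6) yields

$$
\mathbb E\big[e^{\theta\|u+v\|}\,\big|\,\mathcal F_k\big]\le e^{\theta\|u\|}\,e^\theta\,\Phi(T)\le e^Te^{\theta\|u\|}.
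$$

On the complementary event, $\|u+v\|\le N+D$. Therefore $a_k=\mathbb Ee^{\theta\|L_{kT}\|}$ satisfies

$$
a_0=1,\qquad a_{k+1}\le e^Ta_k+e^{\theta(N+D)} .
$$

It follows that $a_k\le Ce^{kT}$. Finally, $\|L_t\|\le\|L_{kT}\|+D$ for $kT\le t<(k+1)T$. ∎

## 4. High frequencies

From now on $p\ge1$ is arbitrary. Define $L_t^j$ like $L_t$, with $X_j$ in place of $X$. The occupation measure has Fourier transform $\prod_jL_t^j$. For a bounded Borel set $A=-A$, put

$$
\eta_{t,A}(x)=(2\pi)^{-d}\int_Ae^{-i\lambda\cdot x}\prod_{j=1}^pL_t^j(\lambda)\,d\lambda,
\qquad M_{t,A}=\sup_x|\eta_{t,A}(x)| .
$$

The function $\eta_{t,A}$ is real, continuous, bounded and square integrable. Define $\varepsilon(A)\ge0$ by

$$
\varepsilon(A)^2=\iint\mathbf 1_A(\gamma-\gamma')\,Q(\gamma)^pQ(\gamma')^p\,d\gamma\,d\gamma' .
$$

**Lemma 5.** *If $A\subset B_r$ and $n\ge4$ is even, then*

$$
\mathbb EM_{t,A}^n\le(2nr)^d\,\|Q\|_p^p\,(2\pi)^{-dn}\,(e^tn!)^p\,\varepsilon(A)^{n-2}.
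$$

*Proof.* Let $F=\mathbf 1_A\prod_jL_t^j$, so that

$$
\eta_{t,A}(x)^n=(2\pi)^{-dn}\int e^{-i\lambda\cdot x}F^{*n}(\lambda)\,d\lambda .
$$

The continuous function $F^{*n}$ is supported in $B_{nr}$. It is a positive multiple of the Fourier transform of the nonnegative integrable function $\eta_{t,A}^n$. Hence $|F^{*n}|\le F^{*n}(0)$, and

$$
M_{t,A}^n\le(2\pi)^{-dn}(2nr)^dF^{*n}(0).
$$

Give the set $\{\lambda_1+\dots+\lambda_n=0\}$ the measure $d\lambda_1\cdots d\lambda_{n-1}$, which is invariant under all permutations of $\lambda_1,\dots,\lambda_n$. By Jensen's inequality, $S_n^p\le(n!)^{p-1}\sum_\sigma\prod_kQ(\gamma_k^\sigma)^p$. Using independence and (2), we obtain, with $\gamma_0=\gamma_n=0$,

$$
\mathbb EF^{*n}(0)=\int_{\sum\lambda_k=0}\mathbf 1_{A^n}\,m_{n,t}^p
\le(e^tn!)^p\int\prod_{k=1}^n\mathbf 1_A(\gamma_k-\gamma_{k-1})\prod_{k=1}^{n-1}Q(\gamma_k)^p\,d\gamma_k .
$$

Keep only the indicators with $k=2,4,\dots,n-2$. The last integral then factors as $\varepsilon(A)^{n-2}\|Q\|_p^p$. ∎

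Apply the lemma to the shell $A=B_{2r}\setminus B_r$ with $r\ge1$, and put $\delta=(\alpha p-d)/4$. If $|\gamma-\gamma'|>r$, then $|\gamma|$ or $|\gamma'|$ exceeds $r/2$. Thus

$$
\varepsilon(A)^2\le2\|Q\|_p^p\int_{|\gamma|>r/2}Q^p\le Cr^{-4\delta}.
$$

For even $n\ge n_0:=4+d/\delta$, it follows that

$$
[M_{t,A}]_n\le Cr^{(d-2\delta(n-2))/n}(e^tn!)^{p/n}\le Cr^{-\delta}(e^tn!)^{p/n}.
$$

These bounds are summable over $r=2^kR$, $k\ge0$, for any $R\ge1$. So $\eta_{t,B_{2^kR}}$ converges uniformly on $\mathbb R^d$, almost surely. As a tempered distribution it converges to the occupation measure, so the uniform limit is $\eta_t$. Summing gives

$$
\big[\,\|\eta_t-\eta_{t,B_R}\|_\infty\big]_n\le CR^{-\delta}(e^tn!)^{p/n}
\qquad(n\ge n_0\text{ even}), \tag{7}
$$

with $C$ independent of $n$, $t$ and $R\ge1$.

In particular, $\eta_{t,B_R}(0)\to\eta_t(0)$ in every $L^n(\mathbb P)$ as $R\to\infty$. By Fubini's theorem, $\mathbb E\,\eta_{t,B_R}(0)^n=(2\pi)^{-dn}\int_{B_R^n}m_{n,t}^p$. Monotone convergence now gives, for every integer $n\ge1$,

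$$
\mathbb E\,\eta_t(0)^n=(2\pi)^{-dn}\|m_{n,t}\|_p^p . \tag{8}
$$

## 5. Proof of Theorem 1

**Proposition 6.** *For $Y=\eta_1(0)$ and for $Y=M_1$, we have $[Y]_s\sim c\,(s/e)^b$ as the real number $s$ tends to infinity.*

*Proof.* We have $0\le\eta_1(0)\le M_1$, and $[Y]_s$ is nondecreasing in $s$. So it suffices to prove the upper bound for $M_1$ along even integers and the lower bound for $\eta_1(0)$ along odd integers.

*Upper bound.* We claim that for each fixed $R\ge1$,

$$
\limsup_{n\to\infty,\ n\text{ even}}\ \sup_{t>0}\frac{[M_{t,B_R}]_n}{(e^tn!)^{p/n}}\le(2\pi)^{-d}\rho . \tag{9}
$$

For $p=1$ this follows from Lemma 5, since $\varepsilon(B_R)\le\|Q\|_1=\rho$. For $p\ge2$, Hölder's inequality gives $M_{t,B_R}\le(2\pi)^{-d}\prod_j\|L_t^j\|$, with the norm of Section 3. By independence and Proposition 4,

$$
\mathbb EM_{t,B_R}^n\le(2\pi)^{-dn}\big(\mathbb E\|L_t\|^n\big)^p\le(2\pi)^{-dn}\big(C\theta^{-n}e^tn!\big)^p .
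$$

Take $n$th roots, let $n\to\infty$, and then let $\theta\uparrow\rho^{-1/p}$. This proves (9).

Adding (7) and letting $R\to\infty$ shows that (9) also holds with $M_t$ in place of $M_{t,B_R}$. Choose $t=\beta n$. By (1), Stirling's formula and the identity $p-\beta p=b$,

$$
[M_1]_n\le(1+o(1))\,(2\pi)^{-d}\rho\,(\beta n)^{-\beta p}\,(e^{\beta n}n!)^{p/n}\sim c\,(n/e)^b .
$$

*Lower bound.* Let $g$ be a unit vector of $L^2$ that vanishes outside some ball $B_r$ and lies between two positive constants on $B_r$. The supremum of $\|H_g\|_p^p$ over such functions is still $\rho$. Indeed, any nonnegative $g\in L^2$ is the limit of $\mathbf 1_{B_r}\min(r,g+r^{-d})$, both almost everywhere and in $L^2$, and Fatou's lemma applies.

Put $f=(H_g/\|H_g\|_p)^{p-1}$, with $f\equiv1$ if $p=1$. Then $f$ is even, $\|f\|_q=1$, and $\langle g,K_fg\rangle=\|H_g\|_p$ by the identity in (4). Since $H_g$ is continuous and positive on $B_r$, there is $a>0$ such that $f\sqrt Q\ge ag$ and $\sqrt Q\ge ag$. Use these bounds at $\gamma_1$ and $\gamma_n$, respectively, in (3). For odd $n$ we get

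$$
I_n(f)\ge a^2\langle g,K_f^{\,n-1}g\rangle\ge a^2\langle g,K_fg\rangle^{n-1}=a^2\|H_g\|_p^{n-1}.
$$

The second step is Jensen's inequality for the spectral measure of $K_f$ at $g$, which applies because $n-1$ is even.

By (1) and (8), $\|m_{n,t}\|_p=t^{\beta n}\|m_{n,1}\|_p$. Hölder's inequality in (3) and Minkowski's inequality in (2) therefore give

$$
n!\,I_n(f)\le\|S_n\|_p\le\Gamma(1+\beta n)\,\|m_{n,1}\|_p .
$$

Combining the last two displays with (8) and Stirling's formula,

$$
[\eta_1(0)]_n\ge(2\pi)^{-d}\bigg(\frac{a^2\,n!\,\|H_g\|_p^{n-1}}{\Gamma(1+\beta n)}\bigg)^{p/n}
\sim(2\pi)^{-d}\beta^{-\beta p}\,\|H_g\|_p^p\,(n/e)^b .
$$

Taking the supremum over $g$ completes the proof. ∎

**Lemma 7.** *If $Z\ge0$ and $[Z]_s\sim s/e$ as $s\to\infty$, then $s^{-1}\log\mathbb P(Z\ge s)\to-1$.*

*Proof.* By hypothesis, $\mathbb EZ^s=s^se^{-s+o(s)}$. Markov's inequality gives $\mathbb P(Z\ge s)\le e^{-s+o(s)}$.

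For the lower bound, let $E_a=\{Z\le as\}$ if $0<a<1$, and $E_a=\{Z\ge as\}$ if $a>1$. In both cases $Z^s\le(as)^{(1-a)s}Z^{as}$ on $E_a$. Since $ae^{1-a}<1$,

$$
\mathbb E[Z^s;E_a]\le(ae^{1-a})^se^{o(s)}\,\mathbb EZ^s=o(\mathbb EZ^s).
$$

Take $a=1\pm\epsilon$. For large $s$, the event $\{(1-\epsilon)s<Z<(1+\epsilon)s\}$ carries at least half of $\mathbb EZ^s$. Hence

$$
\mathbb P\big(Z\ge(1-\epsilon)s\big)\ge\frac{\mathbb EZ^s}{2((1+\epsilon)s)^s}=(1+\epsilon)^{-s}e^{-s+o(s)} .
$$

Let $s\to\infty$ and then $\epsilon\downarrow0$. ∎

Now put $Z=b\,(Y/c)^{1/b}$. By Proposition 6, $[Z]_s=b\,([Y]_{s/b}/c)^{1/b}\sim s/e$. Since $\{Y\ge u\}=\{Z\ge bc^{-1/b}u^{1/b}\}$, Lemma 7 proves Theorem 1. ∎

## 6. Proof of Corollary 2

This is the usual Borel–Cantelli argument, with (7) controlling the random starting points. Put $\Lambda=b^{-b}c$. For either choice of $Y$ and each $a>0$, Theorem 1 says that

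$$
\mathbb P(Y\ge a\Lambda v^b)=\exp\big(-(a^{1/b}+o(1))\,v\big)\qquad(v\to\infty). \tag{10}
$$

*Upper bound.* Let $a>1$. By (1) and (10), the probabilities $\mathbb P(M_{a^k}\ge a\Lambda h(a^k))$ are summable over large $k$. Since $M_t$ is nondecreasing, $\limsup M_t/h(t)\le a^{1+\beta p}\Lambda$ almost surely. Let $a\downarrow1$.

*Lower bound.* Let $0<a<1$, and choose $\nu>1$ with $\nu a^{1/b}<1$. Put $s_k=\exp(k^\nu)$ and $t_k=s_1+\dots+s_k$, with $t_0=0$. Then $(1+t_{k-1})/s_k$ decays faster than every power of $k$. In particular, $t_k\sim s_k$.

Let $\zeta_k$ be the local time on $[0,1]^p$ built from the processes

$$
s_k^{-1/\alpha}\big(X_j(t_{k-1}+s_ku)-X_j(t_{k-1})\big),\qquad 0\le u\le1 .
$$

The $\zeta_k$ are independent copies of $\eta_1$. Restricting the occupation measure to the times in $[t_{k-1},t_k]^p$ gives

$$
\eta_{t_k}(x)\ge s_k^{\beta p}\,\zeta_k(z_k),\qquad z_k=s_k^{-1/\alpha}\Big(x-\sum_jX_j(t_{k-1})\Big). \tag{11}
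$$

By (10) and the second Borel–Cantelli lemma, almost surely $\zeta_k(0)\ge a\Lambda(\log\log s_k)^b$ for infinitely many $k$.

It remains to show that $\zeta_k(z_k)-\zeta_k(0)\to0$ almost surely. Since $|L_1^j|\le1$, the function $\eta_{1,B_k}$ has Lipschitz constant at most $Ck^{d+1}$. Thus

$$
|\zeta_k(z_k)-\zeta_k(0)|\le Ck^{d+1}|z_k|+2\Delta_k,
$$

where $\Delta_k$ has the law of $\|\eta_1-\eta_{1,B_k}\|_\infty$. By (7), $\sum_k\mathbb E\Delta_k^n<\infty$ for a large even $n$. By scaling, $\mathbb E|z_k|^{\alpha/2}\le C((1+t_{k-1})/s_k)^{1/2}$, so $\sum_k\mathbb E(k^{d+1}|z_k|)^{\alpha/2}<\infty$. Both terms therefore tend to zero almost surely.

Now (11) gives $\limsup\eta_t(x)/h(t)\ge a\Lambda$ almost surely. Let $a\uparrow1$ and use $\eta_t(x)\le M_t$. ∎
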